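# The Shannon limit of area spectral efficiency in multi-antenna cellular networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Shannon capacity per unit area of a multi-tier, multi-antenna Poisson cellular network, up to an additive gap that depends on neither the transmit power nor the coherence length $T$. The converse allows arbitrary signaling, full cooperation, noiseless feedback and reciprocal training. With path loss exponent $\alpha$, $M$ antennas and $U\le M$ users per base station, and $T\ge\max(2,M)$, the downlink capacity per user is
$$\log\frac MU+\Big(\frac\alpha2-1\Big)\log\frac TU+O_\alpha(1).$$
In particular, under power-law path loss, the spectral efficiency ceiling that Lozano, Heath and Andrews found for a restricted class of inputs holds for every coding scheme.

## 1. Introduction

Li, Zhang, Andrews and Letaief [1] computed the area spectral efficiency of a multi-tier Poisson network for one scheme: zero-forcing within each cell, with perfect channel knowledge and interference treated as noise. They leave other precoders and interference coordination open. The underlying question is how much *any* scheme can deliver over such a network. We answer it when the channels stay constant for $T$ symbols and must be learned over the air.

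**Previous results.**

* Lozano, Heath and Andrews [2] argued that even full cooperation cannot make a large network noise-limited. They proved that the rate saturates for pilot-based schemes, and for inputs $\sqrt P X$ where the law of $X$ does not depend on the power $P$. This does not bound capacity. Such inputs also saturate on the memoryless single-user fading channel, whose capacity is unbounded [5].
* Villacrés and Koch [3] pointed out this gap. They proved a ceiling for power-dependent inputs, assuming memoryless fading and independent, identically distributed users. They wrote: "We do not know whether cooperation would give rise to an unbounded capacity." The strongest subsequent result we know, by Villacrés, Koch and Vazquez-Vilar [4], still assumes memoryless fading, no cooperation between cells, and the same codebook distribution in every cell.
* The exponent $\alpha/2-1$ is familiar from interference nulling [6, 7] and quantized feedback [8]. These results, like the scaling laws in [9], concern the rates of particular schemes.

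**What is new.** Theorem 1 proves the ceiling for all coding schemes, all placements of the antennas and all $T$. Theorem 2 determines its height for the networks of [1], uniformly in the densities, antenna numbers and coherence length.

**Methods.** The converse uses the duality bound [5] with a mixture reference law, as in [12]. Comparability of neighboring fading variances also underlies the scalar ceilings in [3, 11]. Our main new step is a multiscale description of the matrix-valued self-interference. The lower bounds use dyadic matching in the style of [13] and Tomlinson–Harashima precoding (see [14]).

## 2. Model and results

Logarithms are natural and $\alpha>2$. Matrix norms are Frobenius norms unless stated otherwise. The letter $c$ denotes positive constants that depend only on $\alpha$ and, for tiered networks, on the number of tiers.

### 2.1 Arbitrary networks

There are $N$ transmit antennas and $m$ receive antennas at known positions in the plane. Antennas on the same side may be co-located. The matrix $H\in\mathbb C^{m\times N}$ has independent entries
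$$H_{iu}\sim\mathcal{CN}(0,g_{iu}),\qquad g_{iu}=\operatorname{dist}(i,u)^{-\alpha}.$$
Each coherence block has an independent copy of $H$, which is not given to anyone. A block provides $T$ forward slots and $T$ reverse slots:
$$Y=HX+Z,\qquad V=X'H+Z',\qquad X\in\mathbb C^{N\times T},\quad X'\in\mathbb C^{T\times m}.$$
The noise entries are independent $\mathcal{CN}(0,1)$.

A code may use common randomness and any number of blocks. Their slots occur in any fixed order, so blocks may lie on parallel subbands.

* A forward input may depend on all messages and all earlier outputs on both sides.
* A reverse input may depend on all earlier outputs on both sides.
* The decoder sees all outputs.

The average total forward power is at most $P$. Let $C_{\rm coop}$ be the capacity per forward slot. It bounds the sum rate of any combination of scheduling, power control, interference alignment, joint processing and feedback.

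**Theorem 1.** Choose the unit of length so that the antennas lie in a square of area $N$, and put $g_u=\sum_i g_{iu}$. For all $T\ge1$ and $P>0$,
$$C_{\rm coop}\le\sum_{u=1}^N\log\big(1+T^{\alpha/2-1}g_u\big)+c\,(m+N)+c\,T\log(2+P).$$

Power enters only through a term that does not grow with the number of antennas. A term of this order is necessary, since training $T/2$ antennas gives a rate of about $(T/4)\log P$ [10]. If $m=O(N)$, the $g_u$ are bounded and $\log(2+P)=o(N)$, then
$$\limsup_{N\to\infty}C_{\rm coop}/N\le(\alpha/2-1)\log T+O(1).$$

### 2.2 Cellular networks

As in [1], tier $k\in\{1,\dots,K\}$ is a Poisson process of base stations with density $\lambda_k$ and $M_k$ antennas per station. Single-antenna users form a Poisson process of density $\mu$. All these processes are independent. Put
$$\nu_k=\lambda_kM_k,\qquad \nu=\sum_k\nu_k,\qquad \sigma=\min(\mu,\nu),\qquad \gamma=T^{\alpha/2-1}\sigma^{-\alpha/2},$$
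$$s_k=\gamma M_k\lambda_k^{\alpha/2}=\Big(\frac T{M_k}\Big)^{\alpha/2-1}\Big(\frac{\nu_k}\sigma\Big)^{\alpha/2},\tag{1}$$
$$F=\max\Big\{\sum_k\mu_k\log s_k:\ 0\le\mu_k\le\nu_k,\ \sum_k\mu_k\le\sigma\Big\}.\tag{2}$$

Restrict the network to a square of side $L$. The forward direction is either the downlink or the uplink. The total power is $p$ times the number of users, where $p=p_L$ is arbitrary subject to $p\ge\gamma$ and $\log p=o(L^2)$.

Let $C_{\rm cell}\le C_{\rm coop}$ be the sum capacity when the base stations cooperate, but each user sees only its own signal, has power at most $p$, and has no link other than the wireless channel. Define
$$\underline C=\liminf_{L\to\infty}L^{-2}\,\mathbb E C_{\rm cell},\qquad \overline C=\limsup_{L\to\infty}L^{-2}\,\mathbb E C_{\rm coop}.$$

**Theorem 2.**

(a) For both the uplink and the downlink, and all values of the parameters,
$$F-c\sigma\log\frac{\mu+\nu}\sigma\ \le\ \underline C\ \le\ \overline C\ \le\ F+c\sigma\log\frac{\mu+\nu}\sigma .$$

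(b) For the downlink with $\mu\le\nu$ and $T\ge\max(2,M_1,\dots,M_K)$,
$$F-c\mu\ \le\ \underline C\ \le\ \overline C\ \le\ F+c\mu .$$

The upper bounds also hold for arbitrary stationary tiers, such as randomly shifted lattices, and any stationary user process independent of them.

Three consequences are worth stating.

1. With the other parameters fixed, the capacity per unit area in either direction is
$$(\alpha/2-1)\min(\mu,\nu)\log T+O(1).$$
2. For one tier and $U=\mu/\lambda$, part (b) gives the formula in the abstract. It includes the cell-free regime $U<1$. For $1\le U\le M/2$, the scheme of [1] has a signal-to-interference ratio of order $M/U$. All other techniques together therefore add $(\alpha/2-1)\log(T/U)+O(1)$ nats per user.
3. Up to the stated gap, it is optimal to load the tiers in decreasing order of $\lambda_kM_k^{2/\alpha}$.

Section 6.5 shows that (a) persists when both directions carry data and every slot is counted.

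## 3. Three elementary facts

Write $\operatorname{ld}(A)=\log\det(I+AA^*)$.

**(F1)** The function $\operatorname{ld}$ is invariant under transposition and increasing in $AA^*$. By Fischer's inequality it is subadditive over any partition of the rows or of the columns. Also $\operatorname{ld}(\sqrt aA)\le\operatorname{ld}(A)+\operatorname{rank}(A)\log^+a$.

**(F2)** If $A'$ is circularly symmetric given $A$, then $\mathbb E\operatorname{ld}(A+A')\ge\mathbb E\operatorname{ld}(A)$. Indeed, by Cauchy–Binet, $\operatorname{ld}(A+zA')$ is the logarithm of a sum of squared moduli of polynomials in $z$. It is therefore subharmonic, and we average over $|z|=1$.

**(F3)** $\int_{\mathbb R^2}\log(1+a|x|^{-\alpha})\,dx=c\,a^{2/\alpha}$.

## 4. The general converse

Divide a square containing the network into $B$ equal squares of side $R$, where $B$ is a power of 4. These are the *leaves* of a quadtree. Two leaves are *adjacent* if they coincide or touch. For a leaf $Q$, let $H_Q$ be the submatrix of $H$ with columns in $Q$ and rows in leaves adjacent to $Q$.

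**Proposition 3.** Let $\varepsilon,\beta>0$ with $\varepsilon\beta\ge1$, and put $\gamma'=R^\alpha/(\varepsilon\beta T)$. Then
$$\begin{aligned}C_{\rm coop}\le{}&\sum_Q\mathbb E\operatorname{ld}(\sqrt{\gamma'}H_Q)+m\log\Big(1+\varepsilon+\frac{4^\alpha N}{\beta m}\Big)+N\log\Big(1+\frac{2\beta(m+BT)}N\Big)\\&+c\Big[\min(m,N)+\frac N{\varepsilon\beta}+BT+T\log(2+TPR^{-\alpha})\Big].\end{aligned}$$

The idea is that unknown fading turns the transmitted signal into self-interference. Its $T\times T$ covariance changes by a bounded factor from a square to its parent. Whatever the input, all these covariances can therefore be described with $O(T^2)$ nats per leaf, plus a single power-dependent cost at the root. It then suffices to describe the input to the resolution that this interference allows.

### Step 1. Splitting the channel

For a square $G$ of the tree and a leaf $Q$, put
$$f_{GQ}=\inf_{x\in G,\,y\in Q}|x-y|^{-\alpha}\le R^{-\alpha}.$$
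Let $G^+$ be the parent of $G$. Every point of $G^+$ is within $\operatorname{diam}G$ of $G$, and the largest distance between $G$ and $Q$ is at least $\frac12\operatorname{diam}G$. Hence
$$f_{G^+Q}\le f_{GQ}\le3^\alpha f_{G^+Q}.\tag{3}$$

Write $H=H^0+H^1$, where all entries of the two matrices are independent Gaussians. For $i$ in leaf $G$ and $u$ in leaf $Q$, choose them as follows.

* If $G$ and $Q$ are adjacent, $H^1_{iu}$ has variance $f_{GQ}$ and $H^0_{iu}$ has variance $g_{iu}-f_{GQ}$. In this case $f_{GQ}\ge(3R)^{-\alpha}$.
* Otherwise $H^0_{iu}=0$. In this case the leaves are at distance at least $R$, so $g_{iu}\le4^\alpha f_{GQ}$.

In both cases
$$f_{GQ}\le\operatorname{Var}H^1_{iu}\le4^\alpha f_{GQ}.\tag{4}$$
We reveal $H^0$ to the decoder.

### Step 2. Describing the self-interference

Fix an input $X$, and let $X_Q$ consist of its rows in $Q$. For every square $G$ define
$$S_G=I_T+\sum_Qf_{GQ}X_Q^*X_Q .$$
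By (3), $S_{G^+}\preceq S_G\preceq3^\alpha S_{G^+}$. At the root,
$$I\preceq S_{\rm root}\preceq2^jI,\qquad j=\lceil\log_2(2+R^{-\alpha}\|X\|^2)\rceil .$$

We need a covering fact. *Given $S_0\succ0$ and $b\ge1$, there is a family of at most $(7b)^{T^2}$ matrices such that every $S$ with $S_0\preceq S\preceq bS_0$ satisfies $\hat S\preceq S\preceq2\hat S$ for some member $\hat S$.*

To prove it, reduce to $S_0=I$ by congruence. Take a maximal $\frac13$-separated subset of $\{I\preceq S\preceq bI\}$ in operator norm. Hermitian matrices have real dimension $T^2$, so by volume this subset has at most $(6b+1)^{T^2}$ points. If $S'$ is one of them within $\frac13$ of $S$, then $\frac23S'\preceq S\preceq\frac43S'$. Take $\hat S=\frac23S'$.

Apply this at the root with $S_0=I$ and $b=2^j$. Then descend the tree, using $S_0=\hat S_{G^+}$ and $b=2\cdot3^\alpha$. This assigns to $X$ a *label* $\omega=(j,(\hat S_G)_G)$ with
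$$\hat S_G\preceq S_G\preceq2\hat S_G\quad\text{for all }G.$$
Give $j\ge1$ probability $2^{-j}$, and make each later choice uniform in its family. The resulting probability distribution $e^{-\kappa(\omega)}$ on labels satisfies
$$\kappa(\omega)\le cT^2(B+j).\tag{5}$$

Let $\mathcal S$ be the operator on $m\times T$ matrices that multiplies each row in a leaf $G$ on the right by $S_G$. Define $\hat{\mathcal S}$ in the same way from the $\hat S_G$.

### Step 3. Reverse slots remove little self-interference

Fix $X$, $X'$ and $H^0$. Let $\mathcal C$ be the conditional covariance of $Y$ given $V$.

**Lemma 4.** There is $\mathcal C_0\succ0$ with $\mathcal C_0\preceq\mathcal C$, $\mathcal C_0\preceq\mathcal S$ and
$$\log\det\mathcal S-\log\det\mathcal C_0\le cT^2(B+j).$$

*Proof.* For the root, set $f_{G^+Q}=0$ and $S_{G^+}=I$. By (3) and (4), we can write $H^1=H^{\rm rest}+\sum_GH^{(G)}$ with independent Gaussian terms. Here $H^{(G)}$ is supported on the $m_G$ rows in $G$, and its entries in the columns of $Q$ have variance $f_{GQ}-f_{G^+Q}$.

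Condition on $H^{\rm rest}$, $Z'$ and all the $X'H^{(G)}$. These determine $V$, so the resulting covariance $\mathcal C_0$ of $Y$ is at most $\mathcal C$.

Let $E_G\subset\mathbb C^m$ be the space of vectors supported in $G$ and annihilated by $X'$. Let $\Pi_G$ be the orthogonal projection onto it. Each column of $H^{(G)}$ is isotropic on the rows in $G$, so the part of $H^{(G)}$ that remains random is $\Pi_GH^{(G)}$. Thus
$$\mathcal C_0(Y)=Y+\sum_G\Pi_GY(S_G-S_{G^+}).$$
Replacing $\Pi_G$ by the coordinate projection onto $G$ gives $\mathcal S$. Hence $\mathcal C_0\preceq\mathcal S$.

The space $E_G$ contains the mutually orthogonal spaces of the children of $G$. On their orthogonal complement in $E_G$, the operator $\mathcal C_0$ acts as right multiplication by $S_G$. On $E_{\rm root}^\perp$ it is the identity. Summing by parts,
$$\log\det\mathcal C_0=\sum_G\dim E_G\,\big(\log\det S_G-\log\det S_{G^+}\big).$$
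The same formula with $m_G$ in place of $\dim E_G$ gives $\log\det\mathcal S$.

Since $X'$ has $T$ rows, $m_G-\dim E_G\le T$. Each difference of log-determinants is at most $\alpha T\log3$, except at the root, where it is at most $jT\log2$. There are at most $4B/3$ squares. ∎

### Step 4. A reference law

Fix a code and condition on its common randomness. Let $W$ denote the messages and $O$ all the outputs. By Fano's inequality it suffices to bound
$$I(W;O\mid H^0)\le\mathbb E\log\frac{\mathsf p(O\mid W,H^0)}{\mathsf q(O\mid H^0)},$$
where $\mathsf p$ is the true density and $\mathsf q$ is any conditional density.

Given $W$ and the channels, the density of $O$ is a product of noise densities in which the inputs are functions of $(W,O)$. Integrating out $H^1$ shows that $\mathsf p$ is a product over blocks. Each factor is the Gaussian density that would apply if the realized $X$ and $X'$ had been fixed in advance. The posterior of $H^1$ is likewise the usual Gaussian posterior for these inputs.

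For a label $\omega$ and leaves $G,Q$, define
$$\Lambda_Q=\beta\sum_{G\text{ leaf}}(m_G+T)f_{GQ}\hat S_G^{-1},\qquad \theta_{GQ}=\beta f_{GQ}\operatorname{tr}(\hat S_G^{-1}\Lambda_Q^{-1}).$$
Then $\sum_G(m_G+T)\theta_{GQ}=T$. Write $\theta_{iu}=\theta_{GQ}$ for $i\in G$ and $u\in Q$. It follows that
$$0\le\theta_{iu}\le1,\qquad\sum_{i,u}\theta_{iu}\le NT.\tag{6}$$

Put $a=1+2\beta(m+BT)/N$. Below, the $\Xi_Q$ are independent standard complex Gaussian matrices of the same size as $X_Q$. Let $\mathsf q$ be the output law of the following experiment.

1. Independently for each block, draw a label $\omega$ with probability $e^{-\kappa(\omega)}$.
2. Send $\tilde X$, where $\tilde X_Q=\sqrt a\,\Xi_Q\Lambda_Q^{-1/2}$.
3. Add to $Y$ independent Gaussian noise of covariance $\mathcal E=\varepsilon\hat{\mathcal S}$.
4. Generate the reverse inputs from earlier outputs by the code's own rule.

As before, $\mathsf q$ is a product over blocks. Each factor is a mixture of Gaussian densities.

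From now on consider one block. Let $\mathsf p$ and $\mathsf q$ denote its factors, and let $\omega$ be the label of the actual input $X$. With $H^0_Q$ the columns of $H^0$ in $Q$, and with fresh $\Xi_Q$, define a perturbation $\Delta$ by
$$A_Q=I+\gamma'(H^0_Q)^*H^0_Q,\qquad\Delta_Q=A_Q^{-1/2}\,\Xi_Q\,\Lambda_Q^{-1/2}.$$
Let $\mathsf q_\Delta$ be the mixture component with label $\omega$ and $\tilde X=X+\Delta$. Keeping only the label $\omega$ in the mixture and applying Jensen's inequality gives
$$\log\frac{\mathsf p}{\mathsf q}\le\kappa(\omega)+\mathsf D+\mathbb E_\Delta\log\frac{\mathsf p}{\mathsf q_\Delta}.\tag{7}$$
Here $\mathsf D$ is the relative entropy of the Gaussian law of $X+\Delta$ with respect to the law of $\tilde X$ given $\omega$.

To bound $\mathsf D$, observe that
$$\sum_Q\|X_Q\Lambda_Q^{1/2}\|^2=\beta\sum_{G\text{ leaf}}(m_G+T)\operatorname{tr}\big(\hat S_G^{-1}(S_G-I)\big)\le2\beta T(m+BT)=(a-1)NT.$$
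Also $\sum_Q\operatorname{tr}A_Q^{-1}\le N$. The formula for Gaussian relative entropy therefore yields
$$\mathsf D\le NT\log a+T\sum_Q\log\det A_Q.\tag{8}$$

### Step 5. The effect of the perturbation

Let $\Gamma$ and $\Gamma_\Delta$ be the covariances of $(Y,V)$ in $\mathsf p$ and $\mathsf q_\Delta$. Let $\Psi$ and $\Psi_\Delta$ be the quadratic forms in their exponents. Then
$$\log(\mathsf p/\mathsf q_\Delta)=(\log\det\Gamma_\Delta-\log\det\Gamma)+(\Psi_\Delta-\Psi).$$
For a positive operator $\mathcal A$, write $\|Y\|^2_{\mathcal A}=\langle Y,\mathcal A^{-1}Y\rangle$. For any fixed $m\times N$ matrix $h$ with leaf blocks $h_{GQ}$,
$$\mathbb E_\Delta\|h\Delta\|^2_{\hat{\mathcal S}}=\frac1\beta\sum_{G,Q}\frac{\theta_{GQ}}{f_{GQ}}\|h_{GQ}A_Q^{-1/2}\|^2.\tag{9}$$

*The determinants.* Let $\mathcal J$ be the covariance of $h\Delta$, where $h$ is an independent copy of $H^1$. Since $\Delta$ is centered, $\mathbb E_\Delta\Gamma_\Delta$ is $\Gamma$ with $\mathcal J+\mathcal E$ added to its $Y$-block. By (4), (6) and (9),
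$$\operatorname{tr}(\mathcal S^{-1}\mathcal J)\le4^\alpha NT/\beta,\qquad\operatorname{tr}(\mathcal S^{-1}\mathcal E)\le\varepsilon mT.$$
Use concavity of $\log\det$, then Schur complements, then Lemma 4:
$$\begin{aligned}\mathbb E_\Delta\log\det\Gamma_\Delta-\log\det\Gamma&\le\log\det(\mathcal C+\mathcal J+\mathcal E)-\log\det\mathcal C\\&\le\log\det(\mathcal C_0+\mathcal J+\mathcal E)-\log\det\mathcal C_0\\&\le\log\det(\mathcal S+\mathcal J+\mathcal E)-\log\det\mathcal S+cT^2(B+j)\\&\le mT\log\Big(1+\varepsilon+\frac{4^\alpha N}{\beta m}\Big)+cT^2(B+j).\end{aligned}\tag{10}$$

*The quadratic forms.* We have
$$\Psi=\min_h\Big\{\sum_{i,u}\frac{|h_{iu}-H^0_{iu}|^2}{\operatorname{Var}H^1_{iu}}+\|Y-hX\|^2+\|V-X'h\|^2\Big\}.$$
The minimizer is the posterior mean $\bar H=\mathbb E[H\mid W,O,H^0]$. The formula for $\Psi_\Delta$ is the same, with the middle term replaced by
$$\min_n\big(\|Y-h(X+\Delta)-n\|^2+\|n\|^2_{\mathcal E}\big).$$
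Taking $h=\bar H$ and $n=-\bar H\Delta$ gives $\Psi_\Delta-\Psi\le\|\bar H\Delta\|^2_{\mathcal E}$.

Given $(W,O,H^0)$, the operator $\mathcal E$ is fixed and $\Delta$ is independent of $H$. Conditional Jensen and (9) give
$$\mathbb E(\Psi_\Delta-\Psi)\le\mathbb E\|H\Delta\|^2_{\mathcal E}\le\frac2{\varepsilon\beta}\,\mathbb E\Big[(3R)^\alpha\sum_Q\|H^0_QA_Q^{-1/2}\|^2+4^\alpha\sum_{i,u}\theta_{iu}e_{iu}\Big],$$
where the $e_{iu}=|H^1_{iu}|^2/\operatorname{Var}H^1_{iu}$ are independent unit exponentials. The first sum is at most $\sum_Q\operatorname{rank}(H^0_Q)/\gamma'\le9\min(m,N)/\gamma'$.

In the second sum, feedback can correlate the weights with the fading, but only through the label. For each fixed label, (6) gives
$$\mathbb E\exp\Big(\tfrac12\sum\theta_{iu}e_{iu}\Big)=\prod(1-\theta_{iu}/2)^{-1}\le e^{NT}.$$
Sum this over labels with weights $e^{-\kappa}$, and retain only the actual label. We obtain $\mathbb E\exp(\frac12\sum\theta_{iu}e_{iu}-\kappa(\omega))\le e^{NT}$. By Jensen's inequality, $\mathbb E\sum\theta_{iu}e_{iu}\le2NT+2\,\mathbb E\kappa(\omega)$. Therefore
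$$\mathbb E(\Psi_\Delta-\Psi)\le c\Big[T\min(m,N)+\frac{NT}{\varepsilon\beta}+\mathbb E\kappa(\omega)\Big].\tag{11}$$

### Step 6. Conclusion

Insert (5), (8), (10) and (11) into (7). Average over the blocks and the common randomness, and divide by $T$. By (F2), $\mathbb E\log\det A_Q\le\mathbb E\operatorname{ld}(\sqrt{\gamma'}H_Q)$. By the power constraint and concavity, the average of $j$ is at most $c\log(2+TPR^{-\alpha})$. This proves Proposition 3. ∎

**Proof of Theorem 1.** Enlarge the square to area $\max(N,T)$. Choose $R^2\in[T,4T)$ and $\varepsilon=\beta=1$. Then $BT\le N+T$, $\gamma'\le2^\alpha T^{\alpha/2-1}$ and $TR^{-\alpha}\le1$. By (F1) and Jensen's inequality, the first sum in Proposition 3 is at most $\sum_u\log(1+\gamma'g_u)$. The next two terms are at most $c(m+N+T)$. ∎

## 5. Upper bounds in Theorem 2

This section uses only stationarity and the independence of the users from the stations.

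For $t\ge0$, let $F(t)$ be the value of (2) with $\log s_k-t$ in place of $\log s_k$. Then $0\le F(t)\le F$. By linear programming duality,
$$F(t)=\min_{y\ge0}\Big\{\sigma y+\sum_k\nu_k(\log s_k-t-y)_+\Big\}.\tag{12}$$

**Lemma 5.** (i) If $H$ is the channel between the users and the stations in a square of area $A$, then
$$\mathbb E\operatorname{ld}\big(\sqrt{\gamma e^{-t}}H\big)\le A\Big[F(t)+\frac\alpha2\sigma\log\frac\mu\sigma+c\sigma\Big].$$

(ii) If $T\ge\max_kM_k$ and $0\le t\le\frac\alpha2\log\frac\nu\sigma$, then $F(t)\le F-\sigma t+c\sigma$.

*Proof.* (i) Put $z=\frac\alpha2\log\frac\mu\sigma$ and fix $y\ge0$. Since $\mathbb E\operatorname{rank}H\le\sigma A$, multiplying the power $\gamma e^{-t}$ by $e^{-y-z}$ lowers the left side by at most $\sigma A(y+z)$.

Next use (F1) to split $H$ into the blocks $H_b$ belonging to individual stations. For $b$ in tier $k$,
$$\operatorname{ld}\big(\sqrt{\gamma e^{-t-y-z}}H_b\big)\le M_k(\log s_k-t-y)_++\operatorname{ld}\big(\sqrt{\gamma e^{-z}/s_k}\,H_b\big).$$
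Split the last term over the users. By Jensen's inequality, Campbell's formula and (F3), its mean is at most
$$c\mu\,(\gamma e^{-z}M_k/s_k)^{2/\alpha}=c\sigma/\lambda_k.$$
Sum over the stations and use (12).

(ii) If $\nu\le K\sigma$, then $t\le c$ and the claim is immediate. Otherwise some tier has $\nu_k\ge\nu/K>\sigma$. By (1), this tier has $\log s_k\ge t-\frac\alpha2\log K$. Take an optimizer for $F(t)$ and increase this tier's $\mu_k$ until the total is $\sigma$. The objective falls by at most $c\sigma$, and its new value is at most $F-\sigma t$. ∎

Let $n_{\rm t}$ and $n_{\rm r}$ be the densities of transmit and receive antennas, so that $\{n_{\rm t},n_{\rm r}\}=\{\mu,\nu\}$. Apply Proposition 3 with
$$R^2\in[T/\sigma,4T/\sigma),\qquad\varepsilon=n_{\rm t}/n_{\rm r},\qquad\beta=n_{\rm r}/\sigma.$$
Put $t=\log(n_{\rm t}/\sigma)$. Then $\varepsilon\beta=e^t$, $\gamma'\le2^\alpha\gamma e^{-t}$ and $BT\le\sigma L^2$. We bound the mean of each term, divided by $L^2$.

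The final bracket contributes at most $c\sigma+o(1)$.

The two logarithmic terms are jointly concave in $(m,N)$, so we may replace these counts by their means. Checking the cases $n_{\rm r}=\sigma$ and $n_{\rm t}=\sigma$ separately gives
$$n_{\rm r}\log\Big(1+(1+4^\alpha)\frac{n_{\rm t}}{n_{\rm r}}\Big)+n_{\rm t}\log\Big(1+\frac{4n_{\rm r}^2}{\sigma n_{\rm t}}\Big)\le\sigma t+2\sigma\log\frac{n_{\rm r}}\sigma+c\sigma.$$

In the first sum, split each $H_Q$ into its leaf blocks $H_{GQ}$. Lemma 5(i) bounds the blocks with $G=Q$, and the factor $2^\alpha$ costs at most $c\sigma$ by (F1).

Split each block with $G\ne Q$ over the antennas of the side with density $\sigma$. Each such antenna occurs in at most eight blocks. If it is at distance $d$ from the boundary of its leaf, its mean contribution to one block is at most
$$\log\big(1+\gamma'\max(\mu,\nu)R^2d^{-\alpha}\big)\le\log\Big(1+\frac{4n_{\rm r}}\sigma\Big(\frac Rd\Big)^\alpha\Big).$$
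The average of this over a leaf is at most $\log(n_{\rm r}/\sigma)+c$.

Altogether,
$$\overline C\le F(t)+\sigma t+c\sigma\Big(1+\log\frac{n_{\rm r}}\sigma+\log\frac\mu\sigma\Big).$$
Since $F(t)\le F$ and $\mu+\nu\ge2\sigma$, this proves the upper bound in (a). In case (b) we have $n_{\rm r}=\mu=\sigma$, and Lemma 5(ii) gives $\overline C\le F+c\mu$. ∎

## 6. Lower bounds in Theorem 2

Thin the users independently to density $\sigma$. This leaves $F$ unchanged, so assume $\mu=\sigma\le\nu$. In this section the rows of $H$ are users and the columns are station antennas. We suppress additive terms $o(L^2)$, and put
$$t_1=\log(\nu/\sigma),\qquad t_2=\tfrac\alpha2t_1.$$

### 6.1 Matching users to stations

**Lemma 6.** There is an assignment of some users $i$ to stations $b(i)$, of tier $k(i)$ and at distance $d_i$, with the following properties. First,
$$\mathbb E\sum_i\log(1+\lambda_{k(i)}d_i^2)\le c\sigma L^2.\tag{13}$$
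Second, let $w_b\in(0,\gamma]$ be weights that are independent of the fading given the positions. Let $D$ be diagonal, with entry $\sqrt{w_b}$ at each antenna of $b$. Then for $t\ge0$,
$$\mathbb E\operatorname{ld}(e^{-t/2}HD)\ge L^2(F-\sigma t-c\sigma)-\mathbb E\sum_i\log\frac\gamma{w_{b(i)}}.\tag{14}$$

*Proof.* Let $(\mu_k)$ attain (2). Independently give each user color $k$ with probability $\mu_k/\sigma$, and no color with the remaining probability.

For tier $k$, divide the window dyadically into squares of area in $[1/\lambda_k,4/\lambda_k)$. Work upward through the levels $l=0,1,\dots$. In each square, match as many remaining users of color $k$ as possible to remaining tier-$k$ antennas.

After a square has been processed, its number of unmatched users of color $k$ is $(N_1-M_kN_2)_+$. Here $N_1$ and $N_2$ are independent Poisson variables with means $nU$ and $n$, where $n\ge4^l$ and $U=\mu_k/\lambda_k\le M_k$.

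The mean of this number is convex in $U$. It vanishes at $U=0$, and by a variance bound it is at most $M_k\sqrt{2n}$ at $U=M_k$. It is therefore at most $nU\sqrt{2/n}$. So the expected unmatched fraction after level $l$ is at most $\sqrt2\,2^{-l}$.

A match at level $l$ has $\lambda_kd_i^2\le8\cdot4^l$. Summing over levels proves (13). The mean number of users matched to tier $k$ is $(\mu_k-o(1))L^2$.

By (F2), deleting all links except those between a station and its assigned users can only lower the left side of (14). The remaining matrix is block diagonal.

A $v\times M$ standard complex Gaussian matrix $\Xi$ with $v\le M$ satisfies
$$\mathbb E\log\det\Xi\Xi^*\ge\sum_{l=0}^{v-1}\big(\log(M-l)-1\big)\ge v(\log M-2),$$
because the determinant is a product of Gamma variables with shapes $M,\dots,M-v+1$. Each matched user of color $k$ therefore contributes at least
$$\log s_k-t-\frac\alpha2\log(\lambda_kd_i^2)-\log\frac\gamma{w_{b(i)}}-2.$$
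Summing and using (13) gives (14). ∎

### 6.2 The uplink

First reduce each tier with $\nu_k>2\sigma$. If $\lambda_k\ge\sigma$, keep one antenna per station and thin the stations to density $\sigma$. Otherwise keep $\lceil\sigma/\lambda_k\rceil$ antennas per station. The feasible set in (2) is unchanged. By (1), $F$ falls by at most $\sigma t_2$. The antenna density is now at most $2K\sigma$.

Let the users send independent $\mathcal{CN}(0,\gamma)$ symbols, and decode jointly. Given the positions, the achievable sum rate per block is
$$I(X;Y)\ge I(X;Y\mid H)-I(H;Y\mid X).$$
The first term is $T\,\mathbb E\operatorname{ld}(\sqrt\gamma H)$. By (14) with $w_b=\gamma$, its mean is at least $TL^2(F-\sigma t_2-c\sigma)$.

By (F1) and Jensen's inequality, the second term is at most $\sum_{i,u}\log(1+\gamma Tg_{iu})$. By (F3), its mean is at most $c\sigma L^2\cdot\sigma(\gamma T)^{2/\alpha}=c\sigma TL^2$.

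This proves the uplink lower bound in (a). No reverse slots were used.

### 6.3 The downlink: learning the channel

If $T=1$, then $F\le\sigma t_2$ and the lower bound in (a) is trivial. Assume $T\ge2$.

In the reverse slots the users send independent $\mathcal{CN}(0,\gamma)$ pilots known to the stations. Let $\hat H$ be the posterior mean of $H$. Given the pilots and observations, the columns of $H-\hat H$ are independent centered circular Gaussians.

Let $e_b$ be the trace of the error covariance of one column of station $b$. It depends only on the positions and the pilots. Put $w_b=\min(\gamma,1/e_b)$, define $D$ as in Lemma 6, and set
$$G=\hat HD,\qquad\varphi(t)=L^{-2}\,\mathbb E\operatorname{ld}(e^{-t/2}G).$$

**Lemma 7.** We have $\varphi(0)\ge F-\sigma t_1-c\sigma-o(1)$. If $T\ge\max_kM_k$, then $\varphi(0)\ge F-c\sigma-o(1)$.

*Proof.* We first bound the last term of (14). Let $r=\lfloor T/2\rfloor$. Let $\tau_b$ be the sum of the gains to $b$ from all users except its $r$ nearest.

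Consider estimating the coefficients of these $r'\le r$ nearest users by least squares, and estimating the rest by zero. The other users and the noise act as independent noise of variance $1+\gamma\tau_b$. The inverse Gram matrix of the $r'$ pilots has mean trace $r'/(\gamma(T-r'))\le1/\gamma$. The posterior mean does at least as well, so averaging over the pilots gives
$$\mathbb Ee_b\le2\tau_b+1/\gamma,\qquad\mathbb E\log(\gamma/w_b)\le\log(2+2\gamma\tau_b).\tag{15}$$

Let $\eta=1/(2\alpha)$. We claim that $\mathbb E(1+\gamma\tau_b)^\eta\le c$, even after one user is added at an arbitrary position.

Let $\rho$ be the distance from $b$ to the $r$-th nearest point of the original user process in the whole plane. Put $\rho_0^2=r/(\pi\sigma)$. Removing the added user and the $r-1$ nearest original users shows that
$$\tau_b\le\max(1,\rho_0/\rho)^\alpha\,\Sigma,\qquad\Sigma=\sum_x\max(\rho_0,|x-b|)^{-\alpha},$$
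where the sum is over the original process.

Markov's inequality gives $\Pr(\rho\le y\rho_0)\le y^2$, so $\mathbb E\max(1,\rho_0/\rho)\le2$. Campbell's formula gives $\gamma\,\mathbb E\Sigma=c(T/r)^{\alpha/2-1}\le c$. The claim follows by Cauchy–Schwarz.

For a user $i$, put
$$Z_i=\sum_k\ \sum_{b\text{ in tier }k}(1+\gamma\tau_b)^\eta\big(1+\lambda_k\operatorname{dist}(i,b)^2\big)^{-2}.$$
The claim and the Mecke formula give $\mathbb E\sum_iZ_i\le c\sigma L^2$. For a matched user,
$$\eta\log(1+\gamma\tau_{b(i)})\le2\log(1+\lambda_{k(i)}d_i^2)+Z_i.$$
Combining this with (13), (14) and (15) yields
$$\mathbb E\operatorname{ld}(e^{-t/2}HD)\ge L^2(F-\sigma t-c\sigma).\tag{16}$$

We now pass from $H$ to $\hat H$. The posterior mean of $HD^2H^*$ is $GG^*+\Omega$ with $\Omega\succeq0$. Since $w_be_b\le1$, we have $\operatorname{tr}\Omega\le N$. By concavity, the left side of (16) is at most $L^2(\varphi(t)+e^{-t}\nu)$. Thus
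$$\varphi(t_1)\ge F-\sigma t_1-c\sigma.$$
Since $\varphi$ is decreasing, the first assertion follows.

Now let $T\ge\max_kM_k$. By (F2), the bound $D^2\preceq\gamma I$ and both parts of Lemma 5,
$$\varphi(t_2)\le F-\sigma t_2+c\sigma.$$
The function $\varphi$ is convex and $t_1=(2/\alpha)t_2$. Hence
$$\Big(1-\frac2\alpha\Big)\varphi(0)\ge\varphi(t_1)-\frac2\alpha\varphi(t_2)\ge\Big(1-\frac2\alpha\Big)F-c\sigma.\qquad∎$$

### 6.4 The downlink: precoding

Take the Cholesky factorization $I+GG^*=\Theta\Theta^*$, with $\Theta$ lower triangular. Then
$$1\le\Theta_{ii}^2\le1+\|G_i\|^2,\qquad\sum_i\log\Theta_{ii}^2=\operatorname{ld}(G),$$
where $G_i$ is row $i$ of $G$. Put $J_i=\lfloor\log_2\Theta_{ii}\rfloor$ and $a_i=2^{J_i}$.

Let $\mathbb L$ be the lattice of Gaussian integers. In each forward slot, user $i$ has an independent code symbol $\zeta_i$, uniform on $\mathbb C/\mathbb L$. Choose $\xi_1,\dots,\xi_m$ successively so that
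$$(\Theta\xi)_i\equiv a_i\zeta_i\pmod{a_i\mathbb L},\qquad|\xi_i|^2\le\tfrac12.$$
This is possible because $a_i\le\Theta_{ii}$. Put $v=(\Theta^*)^{-1}\xi$ and $x=G^*v$. Then
$$Gx+v=\Theta\xi,\qquad\|x\|^2+\|v\|^2=\|\xi\|^2\le m/2.$$

Transmit $Dx$, which has power at most $\gamma m/2$. The users receive
$$y=\Theta\xi+n,\qquad n=(H-\hat H)Dx+z-v.$$
Fix the positions. The error columns are conditionally independent and $w_be_b\le1$, so $\mathbb E\|n\|^2\le3m/2$.

We have $y_i/a_i\equiv\zeta_i+n_i/a_i$ modulo $\mathbb L$. Reduction modulo a lattice does not increase differential entropy. Therefore
$$h(\zeta_i\mid y_i,J_i)\le h(n_i/a_i\mid J_i)\le\log(\pi e\,\mathbb E|n_i|^2)-\mathbb E\log a_i^2.$$
Also $h(\zeta_i)=0$. The user does not know $J_i$, but $J_i$ is constant over the block. Withholding it costs at most its entropy $\mathsf H(J_i)$ per block.

With random codebooks, each user sees a channel that is memoryless across blocks. Summing the users' mutual informations and averaging over positions gives
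$$\mathbb EC_{\rm cell}\ge L^2(\varphi(0)-c\sigma)-\frac1T\,\mathbb E\sum_i\mathsf H(J_i).\tag{17}$$

It remains to bound the entropies. Put $\ell=(\alpha/2-1)\log T+t_2$. Then $\ell\ge0$, and $\ell\ge\log s_k$ for all $k$. Comparison with a two-sided geometric distribution gives
$$\mathsf H(J_i)\le c+\mathbb E\,|\log\Theta_{ii}^2-\ell|.$$
Given the positions, $\mathbb E\|G_i\|^2\le\gamma\sum_ug_{iu}$. By Jensen's inequality, subadditivity of $\log(1+x)$ over stations, and (F3),
$$\mathbb E\sum_i(\log\Theta_{ii}^2-\ell)_+\le c\sigma L^2\sum_k(s_ke^{-\ell})^{2/\alpha}\le c\sigma L^2.$$
Using $|x|=2x_+-x$, we obtain
$$\mathbb E\sum_i\mathsf H(J_i)\le L^2\big(\sigma\ell-\varphi(0)+c\sigma\big).\tag{18}$$

For (a), use $\varphi(0)\ge0$ and $\ell/T\le c+t_2$ in (18). Then (17) and Lemma 7 give $\underline C\ge F-c\sigma(1+t_1)$.

For (b), Lemma 5(ii) at $t=t_2$ gives $F\ge\sigma t_2-c\sigma$. By Lemma 7, the right side of (18) is then at most $c\sigma L^2(1+\log T)$. Now (17) gives $\underline C\ge F-c\sigma$. This completes the proof of Theorem 2. ∎

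### 6.5 Counting every slot

**Corollary 8.** Suppose that each block has $T$ uplink and $T$ downlink slots, and that both directions carry messages. The two-way sum capacity per unit area and per slot, counting all $2T$ slots, satisfies the bounds of Theorem 2(a).

*Proof.* For the upper bound, apply Theorem 2 to each direction, treating the other direction's messages as common randomness.

For the lower bound, place the blocks on parallel subbands with the uplink slots first, and use the code of Section 6.2. The stations decode with probability tending to one. They then know the transmitted symbols, which are independent $\mathcal{CN}(0,\gamma)$ under random coding. These symbols serve as the pilots of Section 6.3. ∎

## 7. Scope

The constants are not optimized. The results determine how capacity depends on the parameters, but they do not give sharp numerical values. The proofs assume independent Rayleigh block fading and power-law path loss. They do not cover the bandlimited fading also considered in [2], or the exponentially decaying gains allowed in [3, 4].

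## References

1. C. Li, J. Zhang, J. G. Andrews and K. B. Letaief, "Success probability and area spectral efficiency in multiuser MIMO HetNets," *IEEE Trans. Commun.* 64 (2016).
2. A. Lozano, R. W. Heath Jr. and J. G. Andrews, "Fundamental limits of cooperation," *IEEE Trans. Inf. Theory* 59 (2013). arXiv:1204.0011.
3. G. Villacrés and T. Koch, "Wireless networks of bounded capacity," arXiv:1507.00131.
4. G. Villacrés, T. Koch and G. Vazquez-Vilar, "Fundamental limits of noncoherent massive random access networks," *IEEE Trans. Inf. Theory* (2026). arXiv:2509.21300.
5. A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory* 49 (2003).
6. S. Govindasamy, D. W. Bliss and D. H. Staelin, "Spectral efficiency in single-hop ad-hoc wireless networks with interference using adaptive antenna arrays," *IEEE J. Sel. Areas Commun.* 25 (2007).
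7. S. Govindasamy and I. Bergel, "Uplink performance of multi-antenna cellular networks with co-operative base stations and user-centric clustering," arXiv:1704.07952.
8. I. Bergel, Y. Perets and S. Shamai, "Uplink downlink rate balancing in cooperating cellular networks," arXiv:1505.07206.
9. A. AlAmmouri, J. G. Andrews and F. Baccelli, "Area spectral efficiency and SINR scaling laws in multi-antenna cellular networks," arXiv:2002.04118.
10. L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: a geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory* 48 (2002).
11. T. Koch and A. Lapidoth, "On multipath fading channels at high SNR," *IEEE Trans. Inf. Theory* 56 (2010).
12. Y. Yang and A. Barron, "Information-theoretic determination of minimax rates of convergence," *Ann. Statist.* 27 (1999).
13. M. Ajtai, J. Komlós and G. Tusnády, "On optimal matchings," *Combinatorica* 4 (1984).
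14. U. Erez, S. Shamai and R. Zamir, "Capacity and lattice strategies for canceling known interference," *IEEE Trans. Inf. Theory* 51 (2005).
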